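\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\CI}{\textsc{ConsistentIntensities}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{The redundancy required for efficient phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost every $M$-dimensional signal can be determined from $M+1$ real or $2M$ complex intensity measurements, but finding the signal may take exponential time.
This paper determines how many further measurements it takes to remove this cost.
Suppose the number of measurements exceeds the number of real degrees of freedom by $K<M$.
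In both the real and the complex case, we prove that every rational reconstruction formula, for every ensemble, has degree at least $2^{(M-1)/K-1}$, and that this is sharp up to a factor $O(M)$.
In the real case, we prove a corresponding bound for arbitrary algorithms: under the exponential time hypothesis, polynomial-time phase retrieval requires, and is possible with, $M+\Theta(M/\log M)$ measurements.
This answers a question of Fickus, Mixon, Nelson and Wang.
We also show that their conjecture on the $\NP$-completeness of minimal complex phase retrieval is false unless $\NP=\exists\R$.
\end{abstract}

\section{Introduction}

Let $\F$ be $\R$ or $\C$, and take an ensemble $\Phi=\{\varphi_n\}_{n=1}^N\subseteq\F^M$ with $M\geq2$.
Phase retrieval is the task of finding a signal $x\in\F^M$, up to a global phase factor, from its intensities $\mathcal{A}(x):=\{|\langle x,\varphi_n\rangle|^2\}_{n=1}^N$.
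Equivalently, the task is to find $xx^*$.
These matrices have $d$ real degrees of freedom, where
\[
d:=M\quad\text{if }\F=\R,\qquad\qquad d:=2M-1\quad\text{if }\F=\C,
\]
and we call $K:=N-d$ the \textit{excess} of $\Phi$.
The ensemble is \textit{almost injective} if $\mathcal{A}(x)$ determines $xx^*$ for almost every $x$.
An excess of $1$ is necessary and generically sufficient for this~\cite{BCE,FMNW,Xu}.

Fickus, Mixon, Nelson and Wang~\cite{FMNW} showed that such economy has a computational price.
They ended by asking for the smallest $C$ such that some ensembles of size $CM+o(M)$ allow phase retrieval in polynomial time.
The earlier results closest to this question are as follows:

\begin{itemize}
\item Phase retrieval is $\NP$-hard for every efficiently computable family of real full spark ensembles of size $M+1$~\cite{FMNW}, and for one complex family of size $2M$~\cite{SC}. The corresponding decision problem is conjectured in~\cite{FMNW} to be $\NP$-complete for every almost injective complex family of size $2M$.
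\item For recovering a rational polynomial from the magnitudes of its values, Przyby{\l}ek and Siedlecki~\cite{PS} prove hardness at any fixed redundancy below $2$, and give an efficient algorithm for $2M-O(1)$ values.
\item Linear reconstruction formulas exist for $N=O(M^2)$~\cite{BBCE}, and semidefinite programming succeeds for $N=O(M)$~\cite{CL}. Algebraic inversion near the identifiability threshold is studied in~\cite{KE}.
\item Lattice reduction recovers a fixed real signal from $M+1$ Gaussian measurements with high probability~\cite{AHSS,SZB}. This gives no guarantee for all signals at once.
\end{itemize}

The hardness results above concern either minimal excess or a particular kind of ensemble, and so they do not say what the best ensemble of a given size can do.
The present paper proves lower bounds which hold for \textit{every} ensemble, and matches them with a construction.
In short, an excess of $K$ leaves a cost which is exponential in $M/K$, and so efficiency begins at
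\[
N=d+\Theta(M/\log M).
\]

In the next section, we give explicit ensembles of every excess $1\leq K\leq M-1$ for which phase retrieval takes about $2^{M/K}$ steps.
This already shows that $C=1$ in the real case and $C=2$ in the complex case, so the substance of the question lies in the second-order term.

In Section~3, we prove that every rational formula for $xx^*$ in terms of $\mathcal{A}(x)$ has degree at least $2^{(M-1)/K-1}$ (Theorem~\ref{thm.degree}).
This holds over both fields, needs no complexity assumption, and applies even to formulas that are valid only on a set of positive measure.
Section~4 treats arbitrary algorithms in the real case.
We embed the partition problem on about $M/(2K)$ integers into every almost injective ensemble.
As a result, phase retrieval is $\NP$-hard whenever $K\leq M^{1-\epsilon}$, and under the exponential time hypothesis it is not in polynomial time whenever $K=o(M/\log M)$ (Theorem~\ref{thm.real}).

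Section~5 turns to the conjecture of~\cite{FMNW}.
We exhibit an almost injective complex family of size $2M$ whose decision problem is complete for the existential theory of the reals (Theorem~\ref{thm.ER}).
One gap remains: our lower bound for all complex ensembles restricts the degree of the computation, and we do not prove a complex analogue of Theorem~\ref{thm.real}.
In particular, the $\NP$-hardness half of the conjecture stays open.

\section{Efficient phase retrieval with small excess}

We measure efficiency in two ways.
The first is the running time needed for the following problem from~\cite{FMNW}.
Throughout, a \textit{family} $\mathcal{F}=\{\Phi_M\}_{M\geq2}$ consists of ensembles $\Phi_M\subseteq\F^M$ with entries in $\mathbb{Q}$ or $\mathbb{Q}(i)$ that can be written down in time polynomial in $M$.

\begin{problem}[{$\CI[\mathcal{F}]$}]
Given $M$ and rational numbers $\{b_n\}_{n=1}^N$, decide whether some $x\in\F^M$ satisfies $|\langle x,\varphi_n\rangle|=b_n$ for every member $\varphi_n$ of $\Phi_M$.
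\end{problem}

The second is the degree of a closed-form solution.

\begin{definition}
A \textit{reconstruction formula of degree $D\geq1$} for $\Phi$ consists of a polynomial $Q$ and an $M\times M$ matrix $P$ of polynomials, all in $N$ variables with complex coefficients and of degree at most $D$, such that
\[
Q(\mathcal{A}(x))\neq0\qquad\text{and}\qquad xx^*=\frac{P(\mathcal{A}(x))}{Q(\mathcal{A}(x))}
\]
for every $x$ in some set of positive Lebesgue measure.
\end{definition}

To motivate our construction, write $x=(x_0,\ldots,x_{M-1})\in\R^M$ and suppose $x_0>0$.
Measuring each coordinate leaves $M-1$ unknown signs.
The single measurement $|x_0+x_1+\cdots+x_{M-1}|$ usually determines these signs, but only after an exponential search.
On the other hand, the $M-1$ measurements $|x_0+x_j|$ used in~\cite{FMNW} reveal the signs one at a time.
We interpolate between these extremes by testing the signs in blocks.
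In the complex case, two measurements per coordinate again leave only a sign; compare the minimal measurements of Finkelstein~\cite{Fin}.

\medskip
\noindent\textbf{Measurement design}
\begin{itemize}
\item Given $1\leq K\leq M-1$, split $\{1,\ldots,M-1\}$ into $K$ nonempty blocks of size at most $m:=\lceil(M-1)/K\rceil$.
\item If $\F=\R$, measure $|x_0|$, each $|x_j|$, and $|x_0+\sum_{j\in J}x_j|$ for each block $J$.
\item If $\F=\C$, measure $|x_0|$, each $|x_j|$, each $|x_0+x_j|$, and $|ix_0+\sum_{j\in J}x_j|$ for each block $J$.
\end{itemize}

\begin{theorem}
\label{thm.upper}
This ensemble has excess $K$ and is almost injective.
Consistency of rational data of bit-length $L$ can be decided in time $2^mL^{O(1)}$, and if the data is consistent with $|x_0|\neq0$, then a signal is found in the same time.
Furthermore, the ensemble has a reconstruction formula of degree at most $8M\cdot2^{(M-1)/K}$.
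\end{theorem}

\begin{proof}
Put $t_0:=|x_0|^2$.
In the real case, put $t_j:=x_jx_0$ and
\[
q_j:=t_0|x_j|^2,\qquad q_J:=t_0\Big|x_0+\sum_{j\in J}x_j\Big|^2.
\]
In the complex case, write $x_j\overline{x_0}=r_j+it_j$ with $r_j,t_j$ real.
Then $r_j=\frac12(|x_0+x_j|^2-|x_0|^2-|x_j|^2)$ is linear in the intensities, and we put
\[
q_j:=t_0|x_j|^2-r_j^2,\qquad q_J:=t_0\Big|ix_0+\sum_{j\in J}x_j\Big|^2-\Big(\sum_{j\in J}r_j\Big)^2.
\]
In both cases, $q_j$ and $q_J$ are quadratic forms in the intensities, and
\begin{equation}
\label{eq.block}
t_j^2=q_j\quad(j\in J),\qquad\qquad\Big(t_0+\sum_{j\in J}t_j\Big)^2=q_J.
\end{equation}
Conversely, given nonnegative data with $t_0\neq0$, real solutions of \eqref{eq.block} for all blocks produce a consistent signal with $x_0=\sqrt{t_0}$.

Each block is solved by trying at most $2^m$ choices of sign.
Each trial asks whether a signed sum of square roots of rationals vanishes.
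This is decided in polynomial time by collecting the roots whose ratios are rational, since roots from different classes are linearly independent over $\mathbb{Q}$~\cite{Bes}.
Now suppose $t_0=0$.
In the real case, we try all signs of the $x_j$ in each block.
In the complex case, the two measurements of each $x_j$ must agree, and the magnitudes attached to each block must be the side lengths of a closed polygon, meaning none exceeds the sum of the others.

For a sign vector $s\in\{\pm1\}^J$ other than $(1,\ldots,1)$, the difference $(t_0+\sum s_jt_j)^2-(t_0+\sum t_j)^2$ is a nonzero polynomial in the real coordinates of $x$.
Thus \eqref{eq.block} has a unique solution for almost every $x$, which gives almost injectivity.

To obtain a formula, consider
\[
G(\tau_0,\tau,q):=\prod_{s\in\{\pm1\}^J}\Big(q-\Big(\tau_0+\sum_{j\in J}s_j\tau_j\Big)^2\Big).
\]
This is even in each $\tau_j$ with $j\in J$, so $G=g(\tau_0,\{\tau_j^2\}_{j\in J},q)$ for a polynomial $g$.
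For almost every $x$, only the factor with $s=(1,\ldots,1)$ vanishes at $(t_0,\{t_j\},q_J)$, and the derivatives $\partial G/\partial\tau_0$ and $\partial G/\partial\tau_j$ are equal and nonzero there.
Hence
\[
t_j=\frac{\partial g/\partial\tau_0}{2\,\partial g/\partial q_j}(t_0,\{q_j\},q_J).
\]
The numerator and denominator are forms in the intensities of degrees $2^{|J|+1}-1$ and $2^{|J|+1}-2$.
Finally, $x_j\overline{x_k}=(x_j\overline{x_0})\overline{(x_k\overline{x_0})}/t_0$.
Over the common denominator $t_0\prod_j(\partial g/\partial q_j)^2$, all degrees are at most $2+(M-1)(2^{m+2}-4)\leq8M\cdot2^{(M-1)/K}$.
\end{proof}

Taking $K$ to be about $M/\log_2M$ makes both the time and the degree polynomial.
The next two sections show that no choice of ensemble does substantially better.

\section{The degree of a reconstruction formula}

Our goal in this section is the following:

\begin{theorem}
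\label{thm.degree}
If a real or complex ensemble of excess $K$ has a reconstruction formula of degree $D$, then
\[
(2D)^K\geq2^{M-1}.
\]
In particular, $K\geq1$ and $D\geq2^{(M-1)/K-1}$.
\end{theorem}

The special form of intensity measurements is essential here.
For example, the $M$ real quadratic measurements $x_0x_j$ have no excess, and yet they give $x_jx_k=(x_0x_j)(x_0x_k)/x_0^2$.

The proof compares two estimates for the degree of the variety of consistent data.
A formula supplies equations for this variety, which bounds its degree from above.
For a lower bound, we count the complex solutions to $d$ of the measurement equations.
This count is immediate in the real case.
In the complex case it takes some work, since we assume nothing about the linear dependencies within $\Phi$.

Let $B$ be an index set of size $2M-1$, and write $y\odot y'$ for the entrywise product in $\C^B$.
For $M$-dimensional subspaces $V,V'\subseteq\C^B$ which lie in no coordinate hyperplane, let $c(V,V')$ be the number of solutions to
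\[
y\odot y'=p,\qquad y\in V,\quad y'\in V',
\]
for generic $p\in\C^B$, where $(y,y')$ is identified with $(\lambda y,y'/\lambda)$.
The \textit{matroid} of $V$ is the rank function $r(S):=\dim V|_S$, where $V|_S$ denotes the projection of $V$ onto the coordinates in $S\subseteq B$.
We use the following result of Clarke, Dewar, Gallet, Grasegger, Green Tripp and Smith, who identify $c(V,V')$ with a stable intersection number of Bergman fans:

\begin{theorem}[\cite{CDG}]
\label{thm.flip}
The number $c(V,V')$ depends only on the matroids of $V$ and $V'$.
\end{theorem}

We will encounter $c(V,\overline{V})$, and this result lets us replace it with $c(V,V)$.
The benefit is that we can then look for solutions near the diagonal $y=y'$.
We say $V$ is \textit{sparse} if $|S|\leq2r(S)-1$ for every nonempty $S\subseteq B$.
The next lemma shows that the equations near the diagonal are nondegenerate.
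Its proof adapts the familiar deformation argument for a rational curve through a general point~\cite{Kol}.

\begin{lemma}
\label{lem.conic}
If $V$ is sparse, then there exists $x\in V$ with no zero entries such that
\[
u,v\in V\quad\text{and}\quad v\odot v=x\odot u\qquad\Longrightarrow\qquad v\in\C x.
\]
\end{lemma}

\begin{proof}
Suppose not.
Then every $x\in V$ with no zero entries belongs to a triple $(x,v,u)\in V^3$ with $v\odot v=x\odot u$ and $v\notin\C x$.
The level sets of $n\mapsto v_n/x_n$ partition $B$, and the triples with a given partition form a locally closed set.
There are finitely many partitions, so for one of them, say $S_1,\ldots,S_\ell$, an irreducible component $Z$ of this set projects dominantly to $V$ by $(x,v,u)\mapsto x$.
By generic smoothness, we may fix a smooth point $(x,v,u)\in Z$ at which the derivative of this projection is onto.

On $Z$, we have $v|_{S_i}=-\tau_ix|_{S_i}$, where $\tau_1,\ldots,\tau_\ell$ are regular functions with distinct values.
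Then $u|_{S_i}=\tau_i^2x|_{S_i}$, and so
\begin{equation}
\label{eq.conic}
(t^2x+2tv+u)|_{S_i}=(t-\tau_i)^2\,x|_{S_i}.
\end{equation}
At our fixed point, define
\[
\mathcal{M}:=\big\{f\in V[t]:\ f(\tau_i)|_{S_i}=0\ \text{ and }\ f'(\tau_i)|_{S_i}\in\C\,x|_{S_i}\ \text{ for every }i\big\}.
\]
By the product rule, $\mathcal{M}$ is a $\C[t]$-submodule of $V[t]$.
By Hermite interpolation, the values $f(\tau_i)$ and $f'(\tau_i)$ can be prescribed independently in $V$.
Thus
\begin{equation}
\label{eq.codim}
\dim_\C(V[t]/\mathcal{M})=\sum_{i=1}^\ell\big(2r(S_i)-1\big)\geq|B|=2M-1.
\end{equation}

We now find many members of $\mathcal{M}$ of low degree.
First, $f_1:=tx+v$ and $f_2:=tv+u$ lie in $\mathcal{M}$, since their restrictions to $S_i$ are $(t-\tau_i)x|_{S_i}$ and $-\tau_i(t-\tau_i)x|_{S_i}$.
Next, differentiating \eqref{eq.conic} along a tangent vector $(\dot{x},\dot{v},\dot{u})$ to $Z$ gives
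\[
(t^2\dot{x}+2t\dot{v}+\dot{u})|_{S_i}=(t-\tau_i)^2\,\dot{x}|_{S_i}-2\dot{\tau}_i(t-\tau_i)\,x|_{S_i},
\]
and so $t^2\dot{x}+2t\dot{v}+\dot{u}\in\mathcal{M}$.
Here $\dot{x}\in V$ is arbitrary.
Since $x$ and $v$ are linearly independent, we may therefore choose quadratic $f_3,\ldots,f_M\in\mathcal{M}$ such that the leading coefficients of $f_1,\ldots,f_M$ form a basis of $V$.
Then $\det[f_1\cdots f_M]$ has degree exactly $2M-2$.
By the Smith normal form, the submodule generated by $f_1,\ldots,f_M$ has codimension $2M-2$ in $V[t]$.
Since it is contained in $\mathcal{M}$, this contradicts \eqref{eq.codim}.
\end{proof}

When $V$ comes from a minimally rigid graph, $c(V,V)$ counts the graph's complex realizations in the plane, and the following bound is the one conjectured by Jackson and Owen~\cite{JO}.
For us it is a tool, and we need it for arbitrary $V$.

\begin{lemma}
\label{lem.count}
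If $V$ is sparse, then $c(V,V)\geq2^{M-1}$.
\end{lemma}

\begin{proof}
Take $x$ from Lemma~\ref{lem.conic}.
Choose a linear functional $\psi$ on $V$ with $\psi(x)=1$, and put $U:=\ker\psi$.
Both $U$ and $\C^B/(x\odot V)$ have dimension $M-1$.
By Lemma~\ref{lem.conic}, the quadratic map $v\mapsto v\odot v$ from the first space to the second has no nontrivial zero.
By B\'ezout's theorem, it takes a generic value at $2^{M-1}$ points, with invertible derivative at each.
It follows that
\[
F\colon V\times U\to\C^B,\qquad F(a,v):=2x\odot a-v\odot v,
\]
also takes a generic value $p_0$ at $2^{M-1}$ points, with invertible derivative at each.

For $\epsilon>0$, put $y:=x+\epsilon^2a+\epsilon v$ and $y':=x+\epsilon^2a-\epsilon v$.
Then
\[
y\odot y'=x\odot x+\epsilon^2\big(F(a,v)+\epsilon^2a\odot a\big).
\]
By the implicit function theorem, for all small $\epsilon$ and all $p$ near $p_0$, the equation $y\odot y'=x\odot x+\epsilon^2p$ has $2^{M-1}$ distinct solutions $(a,v)$ in a fixed bounded set.
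Each has $\psi(y)=\psi(y')$ close to $1$.
If two of them are related by $(y,y')\mapsto(\lambda y,y'/\lambda)$, then $\lambda=1/\lambda$ and $\lambda$ is close to $1$, so $\lambda=1$.
Fixing $\epsilon$, we obtain a nonempty open set of right-hand sides with at least $2^{M-1}$ inequivalent solutions, and this set contains generic points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.degree}]
Let $X$ be the variety of complex $M\times M$ matrices of rank at most $1$, which we require to be symmetric when $\F=\R$.
It is an irreducible cone of dimension $d$.
Define the linear map $\mathbf{A}(Z):=\{\varphi_n^*Z\varphi_n\}_{n=1}^N$, so that $\mathbf{A}(xx^*)=\mathcal{A}(x)$.
A polynomial which vanishes at $xx^*$ for all $x$ in a set of positive measure does so for every $x$, and hence vanishes on $X$.
Therefore
\[
Q(\mathbf{A}(Z))\,Z=P(\mathbf{A}(Z))\qquad\text{for every }Z\in X.
\]
In particular, $\mathbf{A}$ is injective on the dense open set $X^\circ:=\{Z\in X:Q(\mathbf{A}(Z))\neq0\}$.
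The Zariski closure $Y$ of $\mathbf{A}(X)$ is then irreducible of dimension $d$, that is, of codimension $K$ in $\C^N$.

We first bound $\deg Y$ from above.
The set
\[
W:=\{p\in\C^N:\ P(p)\in X,\ \ \mathbf{A}(P(p))=Q(p)\,p\}
\]
is defined by polynomials of degree at most $2D$, since $X$ is defined by $2\times2$ minors and linear equations.
If $p\in W$ and $Q(p)\neq0$, then $Z:=P(p)/Q(p)$ lies in $X$ and satisfies $\mathbf{A}(Z)=p$.
Conversely, $\mathbf{A}(X^\circ)\subseteq W$.
Thus $W\cap\{Q\neq0\}=\mathbf{A}(X^\circ)$, and $Y$ is an irreducible component of $W$.
It is then also a component of the zero set of $K$ generic linear combinations of the defining polynomials, and B\'ezout's inequality~\cite{Hei} gives
\begin{equation}
\label{eq.bezout}
\deg Y\leq(2D)^K.
\end{equation}

For the lower bound, choose a set $B$ of $d$ coordinates which are algebraically independent on $Y$.
The corresponding map $\mathbf{A}_B\colon X\to\C^B$ is dominant, and its generic fiber is a finite subset of $X^\circ$, say of size $\delta$.
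This fiber gives $\delta$ isolated points in the intersection of $Y$ with an affine subspace of codimension $d$, so $\deg Y\geq\delta$.
Note that $\{\varphi_n\}_{n\in B}$ spans $\F^M$, since otherwise $\mathbf{A}_B$ would factor through rank-one matrices of smaller size.

If $\F=\R$, then $\{\varphi_n\}_{n\in B}$ is a basis.
Writing $Z=zz^\top$, the generic equations $(\varphi_n^\top z)^2=p_n$ have $2^M$ solutions $z$, and so $\delta=2^{M-1}$.

If $\F=\C$, put $V:=\{\{\varphi_n^*z\}_{n\in B}:z\in\C^M\}$.
Writing $Z=zw^\top$ gives $\mathbf{A}_B(Z)=y\odot y'$ with $y\in V$ and $y'\in\overline{V}$, so $\delta=c(V,\overline{V})$.
For nonempty $S\subseteq B$, the coordinates of $y\odot y'$ indexed by $S$ are algebraically independent.
They are functions of $y|_S\otimes y'|_S$, which ranges over a variety of dimension $2r(S)-1$, and so $V$ is sparse.
Since $V$ and $\overline{V}$ have the same matroid, Theorem~\ref{thm.flip} and Lemma~\ref{lem.count} give $\delta=c(V,V)\geq2^{M-1}$.

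In both cases $\deg Y\geq2^{M-1}$, and \eqref{eq.bezout} completes the proof.
\end{proof}

Together, Theorems~\ref{thm.upper} and~\ref{thm.degree} determine the optimal degree to within a factor of $16M$.
Let us record what the lower bound means for algorithms.

First, consider any method which obtains $xx^*$ from the unique solution of a linear system in $s$ unknowns whose coefficients are polynomials of degree $e\geq1$ in the data.
Linearization methods have this form.
Cramer's rule gives a formula of degree $se$, and so $se\geq2^{(M-1)/K-1}$.

More generally, consider an algorithm built from arithmetic operations and comparisons, with arbitrary constants, which outputs $xx^*$ on a set of positive measure.
It has countably many computation paths, so one path is correct on a set of positive measure and supplies a formula.
After clearing the denominators of the $M^2$ real outputs, we see that some output has degree at least $2^{(M-1)/K}/(2M^2)$.
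In Koiran's weak model~\cite{Koi}, polynomial time implies polynomial degree, and so polynomial-time phase retrieval in this model requires $K=\Omega(M/\log M)$ unconditionally.

\section{The computational complexity of real phase retrieval}

We now drop all restrictions on the algorithm, at the price of a complexity assumption.
The \textit{exponential time hypothesis} (ETH) asserts that \textsc{3Sat} on $n$ variables cannot be solved in time $2^{o(n)}$~\cite{IPZ}.
Its randomized version asserts the same for randomized algorithms.

\begin{theorem}
\label{thm.real}
Let $\mathcal{F}$ be any family of almost injective real ensembles, where $\Phi_M$ has $M+K(M)$ members.
\begin{itemize}
\item[(a)] If $K(M)=O(M^{1-\epsilon})$ for some $\epsilon>0$, then $\CI[\mathcal{F}]$ is $\NP$-complete.
\item[(b)] Assume ETH. If $K(M)=o(M/\log M)$, then $\CI[\mathcal{F}]$ cannot be solved in polynomial time. If $K$ is also nondecreasing, it cannot be solved in time $2^{o(M/K)}L^{O(1)}$, where $L$ is the input length.
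\item[(c)] Under randomized ETH, the bounds in (b) also apply to algorithms which are only required to recover those rational signals that are determined, up to sign, by their measurements.
\end{itemize}
\end{theorem}

We reduce from the following $\NP$-complete problem:

\begin{problem}[\textsc{Partition}]
Given integers $a_0,\ldots,a_k$, decide whether $\sum_{j=0}^k\sigma_ja_j=0$ for some signs $\sigma_j=\pm1$.
\end{problem}

Fix $\Phi=\Phi_M$.
Almost injectivity implies that $\Phi$ spans, so $V:=\{\{\langle x,\varphi_n\rangle\}_{n=1}^N:x\in\R^M\}$ is the kernel of a $K\times N$ integer matrix $H$, which we can compute in polynomial time.
Every column $h_n$ of $H$ is nonzero.
Indeed, if $h_n=0$, then changing the sign of the $n$th coordinate preserves $V$, and almost every signal is ambiguous.

The magnitudes of $y\in\R^N$ are consistent precisely when $H(s\odot y)=0$ for some $s\in\{\pm1\}^N$.
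For $K=1$, this is already an instance of \textsc{Partition}, which is the idea behind the reduction in~\cite{FMNW}.
For larger $K$, there are $K$ equations whose coefficients we do not control.
Our plan is to tie the coordinates together into groups whose signs must change in unison, and to arrange that all groups contribute to the equations in a single direction.

A \textit{circuit} is a nonzero integer vector in $\ker H$ of minimal support.
Any vector in $\ker H$ with the same support as a circuit $z$ is a multiple of $z$, and so
\begin{equation}
\label{eq.circuit}
H(s\odot z)=0\quad\Longleftrightarrow\quad s\text{ is constant on the support of }z.
\end{equation}
We call a set $C$ of indices \textit{tied} by a list of circuits if they are all supported in $C$, and every sign vector which is constant on each of their supports is constant on $C$.

\begin{lemma}
\label{lem.greedy}
Given $E\subseteq\{1,\ldots,N\}$, one can compute in polynomial time a set $B\subseteq E$ with $|B|\leq2K-1$, a partition of $B$ into classes, and a list of circuits tying each class, such that for every $n\in E\setminus B$, the column $h_n$ lies in the span of the columns of a single class.
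\end{lemma}

\begin{proof}
We maintain $B$, its classes, and a subset $I\subseteq B$ whose columns are linearly independent, all initially empty.
Consider each $n\in E$ in turn.
If $h_n$ is not in the span of the columns in $I$, add $n$ to $I$ and to $B$ as a class by itself.
Otherwise, expand $h_n$ in terms of these columns.
If the columns with nonzero coefficients belong to one class, skip $n$.
If they belong to several, add $n$ to $B$, merge these classes together with $n$, and record the circuit given by the expansion.

The recorded circuit meets every class being merged, so each class remains tied.
Classes only grow, so each skipped column remains in the span of a single class.
Finally, at most $K$ steps create a class, and so at most $K-1$ steps merge classes.
\end{proof}

\begin{lemma}
\label{lem.reduction}
Suppose $k(2K-1)<N$.
Given integers $a_0,\ldots,a_k$, one can compute in polynomial time integer data $b$ which is consistent for $\Phi$ if and only if this instance of \textsc{Partition} has a solution.
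If every $a_j$ is nonzero, then the consistent signals are in bijection with the solutions $\sigma$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem.greedy} $k$ times, each time to the indices not yet selected.
Some index $e$ is never selected.
From each application, take a class whose span contains $h_e$.
This gives disjoint tied sets $C_1,\ldots,C_k$, and we put $C_0:=\{e\}$.
Clearing denominators, we find an integer $\Delta>0$ and integer vectors $u_j$ supported in $C_j$ with
\[
Hu_j=\Delta h_e\qquad(j=0,\ldots,k).
\]
Put $z_0:=\sum_ja_ju_j$, and let $z_1,\ldots,z_q$ be the circuits which tie $C_1,\ldots,C_k$; there are at most $N$ of them.
Choose an integer $T$ of polynomial bit-length which exceeds $\sum_n|H_{\ell n}|\,|z_i(n)|$ for every row $\ell$ and every $i=0,\ldots,q$.
Define
\[
y:=\sum_{i=0}^qT^iz_i,\qquad b_n:=|y_n|.
\]

For any sign vector $s$, the entries of $H(s\odot z_i)$ are integers of magnitude less than $T$.
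Reducing modulo $T$ repeatedly shows that $H(s\odot y)=0$ if and only if $H(s\odot z_i)=0$ for every $i$.
By \eqref{eq.circuit}, the conditions for $i\geq1$ say exactly that $s$ takes a constant value $\sigma_j$ on each $C_j$.
The remaining condition is then
\[
0=H(s\odot z_0)=\Delta\Big(\sum_{j=0}^k\sigma_ja_j\Big)h_e.
\]
Since $h_e\neq0$, this proves the equivalence.

For the last claim, note that $y$ is supported in $\bigcup_jC_j$, and its part on $C_j$ is sent by $H$ to $a_j\Delta h_e$.
If every $a_j$ is nonzero, then so is each of these parts, and distinct solutions $\sigma$ give distinct vectors $s\odot y\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.real}]
The problem is in $\NP$, since the signs of the inner products form a certificate.
Given $a_0,\ldots,a_k$, let $M$ be the least dimension with $M\geq2kK(M)$, and apply Lemma~\ref{lem.reduction}.
In case (a), we have $M=k^{O(1)}$, and so this is a polynomial-time reduction.

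For (b), the sparsification lemma~\cite{IPZ} and the standard reduction from \textsc{3Sat} to \textsc{SubsetSum}~\cite{CLRS} show that, under ETH, \textsc{SubsetSum} on $k$ positive integers of $O(k)$ bits has no algorithm running in time $2^{o(k)}$.
An instance $a_1,\ldots,a_k$ with target $t$ becomes an instance of \textsc{Partition} by setting $a_0:=\sum_{j\geq1}a_j-2t$; the subsets with sum $t$ correspond to the solutions with $\sigma_0=1$.
Minimality of $M$ gives $(M-1)/K(M-1)<2k$.
Since $K(M)=o(M/\log M)$, it follows that $M=2^{o(k)}$.
The reduction therefore takes time $2^{o(k)}$ and has $L=2^{o(k)}$, so a polynomial-time algorithm would violate ETH.
If $K$ is nondecreasing, then
\[
\frac{M}{K(M)}\leq\frac{2(M-1)}{K(M-1)}<4k,
\]
and so a running time of $2^{o(M/K)}L^{O(1)}$ would also violate ETH.

For (c), randomized ETH rules out subexponential algorithms for \textsc{3Sat} even on formulas with at most one satisfying assignment~\cite{CIKP}.
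Sparsification creates no new satisfying assignments, and the reduction in~\cite{CLRS} preserves the number of solutions.
If exactly one subset has sum $t$, then $a_0\neq0$, since otherwise its complement would be a second solution.
By Lemma~\ref{lem.reduction}, the data $b$ then comes from a signal which is unique up to sign, and this signal is rational.
Running a recovery algorithm for its allotted time and checking its output decides the instance, and we conclude as in (b).
\end{proof}

Comparing with Theorem~\ref{thm.upper}, the threshold for polynomial-time real phase retrieval is $M+\Theta(M/\log M)$ measurements under ETH.
Below this threshold, the best ensembles take time $2^{\Theta(M/K)}$, up to polynomial factors.

\section{The smallest complex ensembles}

It is conjectured in~\cite{FMNW} that $\CI[\mathcal{F}]$ is $\NP$-complete for every family of almost injective complex ensembles of size $2M$.
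In the real case, membership in $\NP$ holds because the missing information is a list of signs.
In the complex case, the missing phases vary continuously, and we will see that they can encode much more.

The class $\exists\R$ consists of the problems which reduce in polynomial time to deciding whether a system of integer polynomial equations and inequalities has a real solution.
It contains $\NP$, and the containment is generally believed to be strict.
Schaefer~\cite{Sch} proved that the following problem is $\exists\R$-complete:

\begin{problem}[\textsc{UnitLinkage}]
Given a graph on $\{1,\ldots,n\}$, decide whether there are points $z_1,\ldots,z_n\in\C$, not necessarily distinct, such that $|z_u-z_v|=1$ for every edge $uv$.
\end{problem}

\begin{theorem}
\label{thm.ER}
There is a family $\mathcal{F}$ of almost injective complex ensembles of size $2M$ for which $\CI[\mathcal{F}]$ is $\exists\R$-complete.
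Consequently, the conjecture of~\cite{FMNW} is false unless $\NP=\exists\R$.
\end{theorem}

\begin{proof}
For $M<8$, use the ensemble of Theorem~\ref{thm.upper} with $K=1$.
Otherwise, let $n\geq2$ be the largest integer with $2n+\binom n2+3\leq M$.
Among $x_1,\ldots,x_{M-1}$, designate one \textit{link} coordinate $w_{uv}$ for each pair $u<v$ in $\{1,\ldots,n\}$, and call the others \textit{plain}.
We arrange that the plain coordinates include the \textit{vertex} coordinates $x_1,\ldots,x_{2n}$, as well as two further \textit{slack} coordinates.
Put $z_v:=x_{2v-1}+x_{2v}$.
The $2M$ measurements are
\begin{itemize}
\item $|x_0|$;
\item $|x_j|$ and $|x_j+x_0|$ for each plain coordinate;
\item $|w_{uv}|$ and $|w_{uv}+z_u-z_v|$ for each link coordinate;
\item $|\Sigma|$, where $\Sigma:=ix_0+x_1+\cdots+x_{M-1}$.
\end{itemize}

We first show almost injectivity.
Normalize the global phase so that $x_0>0$.
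The set of signals $x$ which share their measurements with some normalized $x'\neq x$ is semialgebraic.
If it has positive measure, then it contains an open box on which $x'$ can be chosen to be an analytic function of $x$~\cite{BCR}.
We use primes for the quantities associated with $x'$.

We have $x_0'=x_0$, and $x_j'\in\{x_j,\overline{x_j}\}$ for each plain coordinate.
After shrinking the box, these choices are constant, and $z_u'\neq z_v'$ whenever $u\neq v$.
Each $w_{uv}'$ then lies on two circles with distinct centers, and these circles are determined by $w_{uv}$ and the vertex coordinates.
By continuity, $w_{uv}'$ is a function of those coordinates alone.

A slack coordinate $y$ therefore enters $\Sigma'$ only through the term $y'$.
Differentiating $|\Sigma|^2=|\Sigma'|^2$ in the real and imaginary parts of $y$ gives $\Sigma'=\Sigma$ if $y'=y$, and $\Sigma'=\overline{\Sigma}$ if $y'=\overline{y}$.

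Suppose $\Sigma'=\Sigma$.
Then $w_{uv}'-w_{uv}$ does not depend on $w_{uv}$.
Since $|w_{uv}'|=|w_{uv}|$ for all $w_{uv}$ in an open set, this difference is zero.
Thus $\sum_{j\text{ plain}}(x_j'-x_j)$ vanishes identically, which forces $x'=x$, a contradiction.
If instead $\Sigma'=\overline{\Sigma}$, the same argument gives $w_{uv}'=\overline{w_{uv}}$, and so
\[
2ix_0+\sum_{j\text{ plain}}(x_j'-\overline{x_j})=0
\]
identically.
This is impossible, because the sum does not depend on $x_0$.

Next, $\CI[\mathcal{F}]$ is a system of polynomial conditions on the real and imaginary parts of $x$, so it lies in $\exists\R$.
For hardness, take a graph on $n\geq2$ vertices, and put $M:=2n+\binom n2+3$ and $R:=2n^3$.
Prescribe the following magnitudes:
\begin{itemize}
\item $|x_0|=0$;
\item both measurements of each vertex coordinate equal $n$;
\item for each edge, $|w_{uv}|=0$ and $|w_{uv}+z_u-z_v|=1$;
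\item for each non-edge, both measurements of $w_{uv}$ equal $2n$;
\item both measurements of each slack coordinate equal $R$, and $|\Sigma|=R$.
\end{itemize}
Any consistent signal has $|z_u-z_v|=1$ for every edge.

Conversely, suppose the linkage is realizable.
Translating each connected component, we may assume $|z_v|\leq n$ for every $v$.
Put $x_0=0$, and write each $z_v$ as a sum of two numbers of modulus $n$.
Put $w_{uv}=0$ for each edge.
For each non-edge, the two circles of radius $2n$ which constrain $w_{uv}$ intersect, since their centers are at distance at most $2n$.
The coordinates chosen so far have a sum of modulus at most $2n^2+2n\binom n2\leq R$.
The sum of the two slack coordinates can be any point in the disk of radius $2R$, so we can arrange that $|\Sigma|=R$.
\end{proof}

The problem in Theorem~\ref{thm.ER} is in particular $\NP$-hard, so it is the membership half of the conjecture that is at stake.
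Theorem~\ref{thm.degree} establishes the expected difficulty in algebraic form: every reconstruction formula for every complex ensemble of size $2M$ has degree at least $2^{M-2}$.
This leaves the following open problem:
Does ETH rule out polynomial-time phase retrieval, by arbitrary algorithms, for every almost injective complex family of size $2M+o(M/\log M)$?

\begin{thebibliography}{99}

\bibitem{AHSS} A.~Andoni, D.~Hsu, K.~Shi, X.~Sun, Correspondence retrieval, Proc.\ COLT (2017).

\bibitem{BBCE} R.~Balan, B.~G.~Bodmann, P.~G.~Casazza, D.~Edidin, Painless reconstruction from magnitudes of frame coefficients, J.\ Fourier Anal.\ Appl.\ 15 (2009).

\bibitem{BCE} R.~Balan, P.~Casazza, D.~Edidin, On signal reconstruction without phase, Appl.\ Comput.\ Harmon.\ Anal.\ 20 (2006).

\bibitem{Bes} A.~S.~Besicovitch, On the linear independence of fractional powers of integers, J.\ London Math.\ Soc.\ 15 (1940).

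\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, Real Algebraic Geometry, Springer, 1998.

\bibitem{CIKP} C.~Calabro, R.~Impagliazzo, V.~Kabanets, R.~Paturi, The complexity of Unique $k$-SAT: An isolation lemma for $k$-CNFs, J.\ Comput.\ System Sci.\ 74 (2008).

\bibitem{CL} E.~J.~Cand\`es, X.~Li, Solving quadratic equations via PhaseLift when there are about as many equations as unknowns, Found.\ Comput.\ Math.\ 14 (2014).

\bibitem{CDG} O.~Clarke, S.~Dewar, M.~Gallet, G.~Grasegger, D.~Green Tripp, B.~Smith, Counting fibres of the Hadamard product using Bergman fans, arXiv:2511.22646.

\bibitem{CLRS} T.~H.~Cormen, C.~E.~Leiserson, R.~L.~Rivest, C.~Stein, Introduction to Algorithms, 3rd ed., MIT Press, 2009, Section 34.5.5.

\bibitem{FMNW} M.~Fickus, D.~G.~Mixon, A.~A.~Nelson, Y.~Wang, Phase retrieval from very few measurements, Linear Algebra Appl.\ 449 (2014), arXiv:1307.7176.

\bibitem{Fin} J.~Finkelstein, Pure-state informationally complete and ``really'' complete measurements, Phys.\ Rev.\ A 70 (2004).

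\bibitem{Hei} J.~Heintz, Definability and fast quantifier elimination in algebraically closed fields, Theoret.\ Comput.\ Sci.\ 24 (1983).

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, F.~Zane, Which problems have strongly exponential complexity?, J.\ Comput.\ System Sci.\ 63 (2001).

\bibitem{JO} B.~Jackson, J.~C.~Owen, Equivalent realisations of a rigid graph, Discrete Appl.\ Math.\ 256 (2019).

\bibitem{KE} F.~J.~Kir\'aly, M.~Ehler, The algebraic approach to phase retrieval and explicit inversion at the identifiability threshold, arXiv:1402.4053.

\bibitem{Koi} P.~Koiran, A weak version of the Blum, Shub, and Smale model, J.\ Comput.\ System Sci.\ 54 (1997).

\bibitem{Kol} J.~Koll\'ar, Rational Curves on Algebraic Varieties, Springer, 1996.

\bibitem{PS} M.~R.~Przyby{\l}ek, P.~Siedlecki, Information-based complexity vs computational complexity in phaseless polynomial interpolation, arXiv:2603.21008.

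\bibitem{SC} H.~Sahinoglou, S.~D.~Cabrera, On phase retrieval of finite-length sequences using the initial time sample, IEEE Trans.\ Circuits Syst.\ 38 (1991).

\bibitem{Sch} M.~Schaefer, Realizability of graphs and linkages, in: Thirty Essays on Geometric Graph Theory, Springer, 2013.

\bibitem{SZB} M.~J.~Song, I.~Zadik, J.~Bruna, On the cryptographic hardness of learning single periodic neurons, Proc.\ NeurIPS (2021).

\bibitem{Xu} Z.~Xu, The minimum number of measurements for almost-everywhere complex phase retrieval, arXiv:2608.15003.

\end{thebibliography}

\end{document}
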